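# Where First-Order and Monadic Second-Order Logic Coincide Without Closure Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Elberfeld, Grohe, and Tantau proved that first-order logic (FO), monadic second-order logic (MSO), and guarded second-order logic (GSO) are equally expressive on a subgraph-closed class of graphs exactly when the class has bounded tree depth. We remove the closure condition for formulas with free vertex variables. On an *arbitrary* nowhere dense class, FO defines the same queries as MSO, or as GSO, if, and only if, the class has bounded tree depth. This is the full range of the characterization: a hereditary class has the property that it holds for all subclasses if, and only if, the class is nowhere dense. The main tool is an MSO-formula that compares the cardinalities of highly connected sets in biclique-free graphs without quantifying over edges.

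*Keywords:* first-order logic, monadic second-order logic, tree depth, nowhere dense classes, stability

## 1 Introduction

On which classes of graphs does quantification over sets add nothing to first-order logic? Elberfeld, Grohe, and Tantau [10] showed that FO, MSO (which quantifies over vertex sets), and GSO (which also quantifies over edge sets) coincide on every class of bounded tree depth. They proved the converse for classes closed under subgraphs. For GSO they also proved it for *hereditary* classes, that is, classes closed under induced subgraphs. For MSO on hereditary classes, the dividing line is bounded shrub depth, by results of Gajarský and Hliněný [11] and Mählmann [12].

All of these converses find a simple pattern, such as a long path, inside a graph of the class, and then use closure to discard the rest of the graph. They say nothing about a class of cubic expanders or of planar triangulations. We ask what remains true when nothing can be discarded.

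For sentences the characterization fails at once, since the logics agree on a suitably sparse infinite class of paths [7, 10]. We therefore compare the logics by the relations they define. Two logics *define the same queries* on a class $\mathcal C$ if every formula of one logic whose free variables are vertex variables is equivalent on $\mathcal C$ to a formula of the other. A class is *MSO-stable* if no MSO-formula of this kind orders arbitrarily long sequences of tuples in its graphs.

**Theorem 1.** *Let $\mathcal C$ be any nowhere dense class of graphs. Then the following statements are equivalent:*

1. FO *and* MSO *define the same queries on $\mathcal C$.*
2. FO *and* GSO *define the same queries on $\mathcal C$.*
3. *$\mathcal C$ is* MSO*-stable.*
4. *$\mathcal C$ has bounded tree depth.*

The theorem covers every class of planar graphs, of graphs of bounded degree, or of graphs excluding a fixed topological minor, however its members are selected. It also shows that, for nowhere dense classes, equality of the logics passes from a class to the class of all its subgraphs.

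Our second result says that nowhere denseness is exactly the right assumption.

**Theorem 2.** *Let $\mathcal H$ be a hereditary class of graphs. Then the following statements are equivalent:*

1. *Every subclass of $\mathcal H$ on which* FO *and* MSO *define the same queries has bounded tree depth.*
2. *Every subclass of $\mathcal H$ on which* FO *and* GSO *define the same queries has bounded tree depth.*
3. *$\mathcal H$ is nowhere dense.*

The hard part is to get from statement 3 to statement 4 in Theorem 1. Large tree depth yields a long path, and a path given as a set parameter can be ordered. With only a fixed number of vertex variables, however, a formula may be unable to single out any long path. Instead, we order tuples by the *sizes* of objects associated with them, such as separators and connecting paths. Where connectivity is high, MSO can compare these sizes. Where it is low, nested separators provide an order.

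For GSO, the size comparison follows from Menger's theorem. For MSO it needs a new argument, because nowhere dense classes can have unbounded average degree, so Courcelle's elimination of edge quantifiers [5] does not apply. We prove a counting theorem that works in all graphs excluding a fixed biclique.

**Related Work.** The closest result is Mählmann's theorem [12] that a hereditary class is MSO-stable exactly when it has bounded shrub depth. He also observes that this fails without heredity, as subdivided cliques show. For nowhere dense classes, bounded shrub depth and bounded tree depth are the same, so Theorem 1 removes heredity from his theorem in this range. It does not subsume his results on dense classes or on sentences. The characterization of shrub depth by transductions [17] needs no closure condition, but allows arbitrary set parameters, which can select a subgraph.

Courcelle [4] showed that graphs with spanning trees of bounded degree can be ordered using edge quantifiers; see also Blumensath and Courcelle [2]. Our Lemma 7 avoids edge quantifiers in biclique-free graphs. The idea of expressing linear algebra over $\mathrm{GF}(2)$ by parity tests is taken from Courcelle and Oum [6]. We also use directions of infinite graphs [8], Marx's important separators [13], and, for Theorem 2, a diagonalization in the style of Dawar and Hella [7].

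**Organization of This Paper.** Section 2 collects definitions and known facts. Section 3 proves the counting theorem. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5.

## 2 Review of Stability, Sparsity, and Separators

Graphs are simple and undirected. They are finite, except for the ultraproduct in Section 4. Components are regarded as vertex sets. The *boundary* $N(X)$ of a set $X$ consists of the vertices outside $X$ that have a neighbor in $X$. A set $S$ *separates* $X$ from $Y$ if no component of $G-S$ meets both. A graph is *$K_{t,t}$-free* if it has no subgraph $K_{t,t}$, induced or not. We always assume $t\ge2$.

A class has bounded tree depth if, and only if, the lengths of the paths in its graphs are bounded [16]. The following fact is [10, Lemma 17], with free variables represented by singleton colors.

**Fact 3.** FO *and* GSO *define the same queries on every class of bounded tree depth.*

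**Stability and Sparsity.** A formula $\Phi(\bar x,\bar y)$ *orders* a sequence $\bar a_1,\dots,\bar a_n$ of vertex tuples if, for all distinct $i,j$, the statement $\Phi(\bar a_i,\bar a_j)$ holds exactly when $i<j$. For a logic L, a class is *L-stable* if for every L-formula $\Phi(\bar x,\bar y)$ the sequences it orders in graphs of the class have bounded length. Allowing vertex parameters in $\Phi$ changes nothing, since they can be appended to the tuples.

The *$r$-subdivision* of a graph results from placing exactly $r$ new vertices on each edge. A class is *nowhere dense* if for every $r\ge1$ there is an $n$ such that no member contains the $r$-subdivision of $K_n$ as a subgraph. The members of such a class are $K_{t,t}$-free for some fixed $t$.

**Fact 4.** *Let $\mathcal C$ be nowhere dense.*

1. *$\mathcal C$ is* FO*-stable* [1, 18].
2. *For every $\ell$ there is an $s$ such that for every $m$ there is an $n$ with the following property. Among any $n$ vertices of a graph $G\in\mathcal C$ there are $m$ that, for some set $S$ of at most $s$ vertices, lie outside $S$ and have pairwise distance greater than $\ell$ in $G-S$* [16].

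**Separators and Matrices.** The next fact is the bound on the number of important separators [3, 14]. The boundaries of the maximal sets in it are important separators between $u$ and $Y$.

**Fact 5.** *Let $u$ be a vertex and $Y$ a vertex set of a graph. Among the connected sets $Q\ni u$ with $|N(Q)|\le k$ and $(Q\cup N(Q))\cap Y=\emptyset$, at most $4^k$ are maximal under inclusion.*

We write $M[I,J]$ for the submatrix of $M$ with rows $I$ and columns $J$. We need the König–Egerváry theorem for mixed matrices [15, Section 4.2].

**Fact 6.** *Let $M$ be a matrix over a field, with row set $I_0$ and column set $J_0$. Let $\Lambda$ be a matrix of the same format whose nonzero entries are distinct indeterminates. Then there are $I\subseteq I_0$ and $J\subseteq J_0$ with $\Lambda[I,J]=0$ and*
$$\operatorname{rank}(M+\Lambda)=\operatorname{rank}M[I,J]+|I_0\setminus I|+|J_0\setminus J|.$$

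## 3 A Counting Theorem for Biclique-Free Graphs

Disjoint paths from $X$ onto $Y$ certify that $|X|=|Y|$. An MSO-formula can guess the vertices of these paths, but it cannot obviously tell their edges from the edges running between them. We therefore use a different certificate, namely a nonsingular submatrix of the adjacency matrix over $\mathrm{GF}(2)$. Checking it requires parity tests, and these are available once we have a linear order.

### 3.1 Defining Linear Orders

**Lemma 7.** *For every $t$ there is an* MSO*-formula $\mathrm{Ord}(x,y,\bar Z)$ with the following property. In every $K_{t,t}$-free graph that has a spanning tree of maximum degree at most $5$, it defines a linear order for some choice of the sets $\bar Z$.*

*Proof.* We attach labels to vertices. The number of labels will depend only on $t$, so they can be encoded in $\bar Z$. Subsets of an ordered set are compared lexicographically, that is, by the least element of their symmetric difference.

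*The Decomposition.* We construct a rooted tree whose nodes are connected vertex sets. Each node $C$ has a *pivot* $v\in C$ and a *bag* $B\subseteq C$. Let $A$ be the union of the bags of the proper ancestors of $C$. Let $P$ consist of $v$ and the pivots of these ancestors, ordered by depth. We set
$$B=\{v\}\cup\{x\in C : |N(x)\cap P|\ge t\}.$$
The children of $C$ are the components of $G[C\setminus B]$. The root is the whole vertex set, with an arbitrary, specially labeled pivot.

The bags partition the vertex set. By induction, $C$ is a component of $G-A$, and each of its vertices has fewer than $t$ neighbors in $P\setminus\{v\}$. Thus each vertex of $B\setminus\{v\}$ has exactly $t$ neighbors in $P$, the last of which is $v$.

The *branch order* on $A\cup B$ lists the bags by depth. Within a bag, the pivot comes first, and the other vertices follow in the order of their neighborhoods in the set $P$ of that bag. Fewer than $t$ of them share a neighborhood, and we break these ties by labels.

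It remains to choose the pivot of a node $C$ other than the root. Since its parent is connected, some set $N(x)\cap A$ with $x\in C$ meets the parent's bag. Let $Y$ be the least such set and let
$$Q=\{x\in C : N(x)\cap A=Y\}.$$
Choose any $v\in Q$ as the pivot and label it with $(\min\{|Y|,t\},\min\{|Q|,t\})$.

No other pivot in $Q$ gets this label. Indeed, such a pivot belongs to a proper descendant of $C$. The corresponding sets satisfy $Q'\subseteq Q\setminus\{v\}$ and $Y'\supsetneq Y$, the latter because $Y'$ also meets a bag inside $C$. As $|Y|<t$ or $|Q|<t$, the labels differ. So the pivot of $C$ is definable from $C$, the labels, the parent's bag, and the branch order on $A$.

*Ordering the Pivots of One Branch.* Consider the branch from the root to some node, with pivots $P=\{v_1,\dots,v_m\}$ and bags $B_1,\dots,B_m$. We show that a fixed formula defines the order $v_1<\dots<v_m$ from additional set parameters, which depend on the branch.

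For $i<m$, the pivot $v_{i+1}$ has a neighbor in $B_i$. If it is adjacent to $v_i$, let $s_i=v_{i+1}$. Otherwise, let $s_i$ be a neighbor of $v_{i+1}$ in $B_i\setminus\{v_i\}$. The vertices $s_i$ are distinct. The set $E_i=N(s_i)\cap\{v_1,\dots,v_i\}$ contains $v_i$ and has at most $t$ elements, and it has exactly $t$ if $s_i\notin P$. Color $P$ greedily with $t$ colors so that $v_i$ is the only vertex of its color in $E_i$. Record this color at $s_i$ as its *pointer*.

Call $s_i$ *active* for a set $Z\subseteq P$ if either $s_i\in Z$, or $s_i\notin P$ and $s_i$ has at most $t$ neighbors in $P\setminus Z$. Let $F(Z)$ consist of $Z$, the vertex $v_m$, and every $y\in P$ that has an active neighbor whose pointer is the color of $y$. The operator $F$ is monotone and definable.

Let $Z_i=\{v_{i+1},\dots,v_m\}$. For $1\le i\le m$, the vertex $s_h$ is active for $Z_i$ exactly when $h\ge i$. In that case its neighbors in $P\setminus Z_i$ lie in $E_h$, so its pointer selects none of them other than $v_h$. Hence $F(Z_i)=Z_{i-1}$. By monotonicity, $Z_i$ is the least set $Z$ with $F(Z)\setminus\{v_i\}\subseteq Z$. This defines $Z_i$ from $v_i$, and with it the order.

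*Recognizing Branches.* A formula can now guess the union $U$ of the bags of a branch, its set $P\subseteq U$ of pivots, and parameters that define a linear order $v_1<\dots<v_m$ on $P$. It requires each vertex of $U\setminus P$ to have at least $t$ neighbors in $P$. Let $B_i$ consist of $v_i$ and the vertices of $U\setminus P$ whose $t$-th neighbor in $P$ is $v_i$. Let $C_i$ be the component of $G-\bigcup_{h<i}B_h$ containing $v_i$. These sets and the branch order are definable directly from the guesses.

The formula checks three conditions:

- $v_1$ is the pivot of the root.
- Each $B_i$ is the bag determined by $C_i$ and $v_1,\dots,v_i$.
- For $i>1$, we have $C_i\subseteq C_{i-1}$, and $v_i$ is the pivot of $C_i$ identified by the labels as above.

By induction on $i$, every accepted guess describes a branch with its correct order, and by the previous step every branch has an accepted guess. Thus the nodes, their pivots and bags, and the branch orders are all definable.

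*Ordering Siblings.* Root the given spanning tree at the pivot of the root, and enumerate the vertices so that each comes after its parent in the spanning tree. Let $x_C$ be the first vertex of the node $C$. If a child $C'$ of $C$ contains $x_C$, then $x_{C'}=x_C$ and we mark the pivot of $C'$. Otherwise $x_C$ lies in the bag of $C$, and we give it a second kind of mark. Descending from $C$ through marked children as long as possible leads to a bag in which $x_C$ is the only vertex with the second mark. So $x_C$ is definable from $C$.

Siblings have the same set $A$. For each sibling $C$, the parent of $x_C$ in the spanning tree lies in $A$. Consider the siblings with $N(x_C)\cap A=Y$ for a given $Y$. If $|Y|\ge t$, there are fewer than $t$ of them. Otherwise, the degree bound shows that there are at most $5|Y|<5t$. We can therefore order siblings by the sets $N(x_C)\cap A$, breaking ties by labels on their pivots. Listing the ordered bags in preorder gives the required linear order. □

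### 3.2 Formulation and Proof of the Counting Theorem

**Lemma 8.** *For every $t$ there is an* MSO*-formula $\mathrm{Lin}(X,Y)$ that implies $|X|=|Y|$ and for which the following holds. For every $j\ge1$ there is a $p$ such that, whenever a $K_{t,t}$-free graph contains $jp$ disjoint paths, divided into groups $\mathcal P_1,\dots,\mathcal P_j$ of size $p$, we have $\mathrm{Lin}(\{x_1,\dots,x_j\},\{y_1,\dots,y_j\})$ for some first vertices $x_i$ and last vertices $y_i$ of paths in $\mathcal P_i$.*

*Proof.* Let $\mathrm{Odd}(T)$ state that there are a set $C\supseteq T$ and parameters for which $\mathrm{Ord}$ defines a linear order in $G[C]$, and that counting along this order shows $|T|$ to be odd. This formula never holds for a set of even size.

Let $M$ be the adjacency matrix over $\mathrm{GF}(2)$. The formula $\mathrm{Lin}(X,Y)$ states that, for some $Z$ disjoint from $X\cup Y$, both the rows and the columns of
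$$M[(Y\setminus X)\cup Z,\ (X\setminus Y)\cup Z]\tag{1}$$
are linearly independent. For the rows, it does so by requiring that every nonempty set $T$ of rows has a column $y$ with $\mathrm{Odd}(N(y)\cap T)$. The columns are treated symmetrically. If the formula holds, the matrix is square and so $|X|=|Y|$.

*Selecting Paths.* Let $q=j+t2^j$. Form an auxiliary graph on the given paths, in which two paths are adjacent if an edge joins them. For large $p$, the ordinary and bipartite Ramsey theorems let us shrink all groups to size $2jq$ so that each group is a clique or an independent set, and any two groups are joined completely or not at all.

If the members of $\mathcal P_i$ are isolated, select any $q$ of them. Otherwise $\mathcal P_i$ is completely joined to some group $\mathcal P_{i'}$, where $i'=i$ is allowed. In that case select an auxiliary path $\Pi_i$ with $2q$ members that alternates between $\mathcal P_i$ and $\mathcal P_{i'}$. The groups are large enough for the $\Pi_i$ to be disjoint.

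If two of the $\Pi_i$ are adjacent, then $q$ members of one are completely joined to $q$ members of the other. Since $q\ge j$, we can realize a spanning forest of these adjacencies by disjoint edges. So every component of the auxiliary graph on the selected members has a spanning tree of maximum degree at most $3$.

Let $U$ be the set of vertices on the selected paths. Every component of $G[U]$ has a spanning tree of maximum degree at most $5$. By Lemma 7, the formula $\mathrm{Odd}$ correctly tests the parity of $N(y)\cap T$ for all $y\in U$ and $T\subseteq U$. It therefore suffices to find a suitable nonsingular matrix (1) inside $U$.

*Finding the Matrix.* Let $\Lambda$ be the diagonal matrix of indeterminates $\lambda_u$ for $u\in U$. The matrix $W=M[U,U]+\Lambda$ has an inverse $R$ over the field of rational functions. For $X,Y\subseteq U$, multiplication by $R$ maps the vectors supported on $X$ whose image vanishes on $Y$ bijectively to the vectors supported on $U\setminus Y$ whose image under $W$ vanishes on $U\setminus X$. Comparing dimensions gives
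$$\operatorname{rank}R[Y,X]=\operatorname{rank}W[U\setminus X,U\setminus Y]+|X|+|Y|-|U|.\tag{2}$$

Let $X_i$ and $Y_i$ be the sets of first and last vertices of the selected paths in $\mathcal P_i$. We claim that $\operatorname{rank}R[Y_i,X_i]\ge j$. By (2) and Fact 6, there are disjoint sets $I\subseteq U\setminus X_i$ and $J\subseteq U\setminus Y_i$ with
$$\operatorname{rank}R[Y_i,X_i]=\operatorname{rank}M[I,J]+|U\setminus(I\cup J)|.$$
Suppose this number is less than $j$. Then at least $t2^j$ selected paths of $\mathcal P_i$ lie inside $I\cup J$. Each starts in $J$ and ends in $I$, so there are $t2^j$ disjoint edges between $I$ and $J$. The matrix $M[I,J]$ has fewer than $2^j$ distinct rows. Hence $t$ of these edges have ends in $I$ with identical rows. This yields a $K_{t,t}$ and proves the claim.

Now choose the $x_i\in X_i$ and $y_i\in Y_i$ in turn. Let $X'$ and $Y'$ contain the first $i-1$ choices, and assume that $R[Y',X']$ is nonsingular. By the claim,
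$$R[Y_i,X_i]-R[Y_i,X']\,R[Y',X']^{-1}R[Y',X_i]$$
is nonzero. By the Schur complement formula, the position $(y_i,x_i)$ of any nonzero entry extends the nonsingular submatrix.

We end with sets $X,Y$ for which $R[Y,X]$ is nonsingular. By (2), so is $W[U\setminus X,U\setminus Y]$. Its determinant is a multilinear polynomial in the $\lambda_u$, whose coefficients are the determinants of the matrices (1) for $Z\subseteq U\setminus(X\cup Y)$. One of them is nonzero. □

**Theorem 9** (Counting Theorem)**.** *For every $t$ there is an* MSO*-formula $\mathrm{Eq}(X,Y)$ that implies $|X|=|Y|$, and a function $\kappa$, such that the following holds for all $j$ and all vertex sets $X,Y$ of a $K_{t,t}$-free graph $G$.*

1. *If no set of fewer than $\kappa(j)$ vertices separates $X$ from $Y$, then $\mathrm{Eq}(X',Y')$ holds for some $j$-element sets $X'\subseteq X$ and $Y'\subseteq Y$.*
2. *Suppose $|X|=|Y|=j$, and for all $u\in X$, $w\in Y$, and $S$ with $|S|<\kappa(j)$, some component of $G-S$ contains a neighbor of $u$ and a neighbor of $w$. Then $\mathrm{Eq}(X,Y)$ holds.*

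*Proof.* Let $\mathrm{Match}(X,X')$ state that $X$ and $X'$ are disjoint and that, for some coloring with $2t$ colors, the monochromatic edges between them form a perfect matching. Define $\mathrm{Eq}(X,Y)$ as
$$\mathrm{Lin}(X,Y)\ \vee\ \exists X'\exists Y'\big(\mathrm{Match}(X,X')\wedge\mathrm{Lin}(X',Y')\wedge\mathrm{Match}(Y,Y')\big).$$
This implies $|X|=|Y|$, and it holds for $X=Y=\emptyset$. For $j\ge1$, take $p$ from Lemma 8 and let $n=p\cdot j!$ and $\kappa(j)=jn+2j+t2^{j+1}$. The first statement follows from Menger's theorem and Lemma 8.

For the second, let $X=\{u_1,\dots,u_j\}$ and $Y=\{w_1,\dots,w_j\}$. Let $F$ consist of $X\cup Y$ and all vertices with at least $t$ neighbors in $X$ or at least $t$ neighbors in $Y$. Since $G$ is $K_{t,t}$-free, $|F|\le2j+t2^{j+1}$. Add to $G-F$, for each $i$, a set of $n$ sources adjacent to $N(u_i)\setminus F$ and a set of $n$ sinks adjacent to $N(w_i)\setminus F$. A set of fewer than $jn$ vertices misses a source and a sink, and by assumption it does not separate them. So there are $jn$ disjoint paths from the sources to the sinks.

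Count these paths in a $j\times j$ matrix according to the indices of their ends. All row and column sums are $n$, so the matrix is a sum of $n$ permutation matrices. Some permutation $\pi$ occurs at least $p$ times. Deleting sources and sinks, we obtain disjoint paths in $G-F$, of which $p$ lead from $N(u_i)$ to $N(w_{\pi(i)})$ for each $i$. Lemma 8 gives sets $X'=\{x_1,\dots,x_j\}$ and $Y'=\{y_1,\dots,y_j\}$ with $\mathrm{Lin}(X',Y')$.

Each $x_i$ is adjacent to $u_i$ and has fewer than $t$ neighbors in $X$. Draw an arc from $u_i$ to every other neighbor of $x_i$ in $X$. This digraph has out-degree less than $t$, so it can be properly colored with $2t$ colors. Giving $x_i$ the color of $u_i$ shows $\mathrm{Match}(X,X')$. The same argument shows $\mathrm{Match}(Y,Y')$. □

## 4 MSO-Stable Nowhere Dense Classes Have Bounded Tree Depth

We now prove Theorem 1. Statement 4 implies statement 2 by Fact 3, and statement 2 trivially implies statement 1. Statement 1 implies statement 3 by Fact 4. For the remaining implication, assume throughout this section that $\mathcal C$ is nowhere dense, MSO-stable, and of unbounded tree depth. We derive a contradiction.

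Choose $G_n\in\mathcal C$ containing a path with $n$ vertices. Let $G$ be the ultraproduct of the $G_n$ with respect to a nonprincipal ultrafilter. A vertex set of $G$ is *internal* if it is an ultraproduct of vertex sets of the $G_n$. We let set variables range over internal sets. By Łoś's theorem, every MSO-sentence that holds throughout $\mathcal C$ then holds in $G$. In particular, for fixed numerical parameters, Fact 4(2), Fact 5, and Theorem 9 hold in $G$, and no MSO-formula with vertex parameters orders arbitrarily long sequences in $G$. Finite sets and definable sets are internal.

The words *connected* and *component* refer to the usual MSO-definitions, and thus to internal sets. A *path* is an ordinary finite path, so two vertices of a connected set need not be joined by a path. A *ray* is an ordinary one-way infinite path. An internal set containing arbitrarily long paths contains a ray: take a longest path in each factor of the set, and let the $i$-th vertices of these paths represent the $i$-th vertex of the ray. In particular, $G$ contains a ray.

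### 4.1 Directions and Witnesses

**Definition 10** (Regions and Directions)**.** A *region* is a nonempty connected set with finite boundary. A *direction* $\beta$ assigns to each finite set $S$ a component $\beta(S)$ of $G-S$ such that $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$. We say that $\beta$ *lives in* a region $C$ if $\beta(N(C))=C$. Otherwise, $C$ is *small* for $\beta$. The *core* $D$ of $\beta$ consists of the vertices that lie in no small region. The *rank* of a set $X$ is the least size of a finite set $S$ with $X\cap\beta(S)=\emptyset$, or $\infty$ if there is none.

Every ray has a direction, which selects the component containing its tail. We will use the following consequences of the definition.

- A region is small exactly when it is disjoint from some $\beta(S)$. Hence two small regions that intersect or are adjacent have a small union.
- Any two regions in which $\beta$ lives intersect.
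- A vertex $v$ belongs to $D$ exactly when $v\in\beta(S)$ for every finite $S\not\ni v$. Hence a set of rank less than $k$ contains fewer than $k$ vertices of $D$.
- Two sets of rank at least $k$ cannot be separated by fewer than $k$ vertices.

Write $X\sqsubseteq Y$ for the formula $\exists Y'\subseteq Y\ \mathrm{Eq}(X,Y')$. Given a formula $\Psi(\bar x,X)$, a *witness* for a tuple $\bar a$ is a set $X$ with $\Psi(\bar a,X)$. The next lemma is our main use of stability.

**Lemma 11.** *For every direction and every* MSO*-formula $\Psi(\bar x,X)$ with vertex parameters, there is a $k\ge1$ such that every tuple with a finite witness has a witness of rank less than $k$.*

*Proof.* Otherwise there are tuples $\bar a_1,\bar a_2,\dots$ such that $\bar a_i$ has a finite witness $X_i$ and all its witnesses have rank at least $i$. The *trace* of a set $Y$ on $X_i$ is $\{I\subseteq X_i : I\sqsubseteq Y\}$. The *profile* of a tuple on $X_i$ is the set of traces of its witnesses. There are only finitely many profiles on $X_i$. Passing to a subsequence, we may assume for every $i$ that all $\bar a_j$ with $j>i$ have the same profile on $X_i$, and that all their witnesses have rank at least $\kappa(|X_i|+1)$.

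Let $\Theta(\bar x,\bar y,\bar z)$ express the following: there is a witness $X$ for $\bar x$ such that for every witness $Y$ for $\bar y$ there is a witness $Z$ for $\bar z$ with
$$\forall I\subseteq X\ (I\sqsubseteq Z\to I\sqsubseteq Y).$$
Let $i<j<l$. Then $\Theta(\bar a_i,\bar a_j,\bar a_l)$ holds. We take $X=X_i$ and answer each $Y$ by a witness $Z$ with the same trace.

On the other hand, $\Theta(\bar a_j,\bar a_i,\bar a_l)$ fails. Given any witness $X$ for $\bar a_j$, take $Y=X_i$. For every witness $Z$ for $\bar a_l$, Theorem 9(1) gives a set $I\subseteq X$ of size $|X_i|+1$ with $I\sqsubseteq Z$. This set is too large for $I\sqsubseteq Y$.

Thus $\Theta(\bar x,\bar y,\bar a_l)$ orders $\bar a_1,\dots,\bar a_{l-1}$ for every $l$, contradicting stability. □

### 4.2 Cores and Pieces

Fix a direction $\beta$. Let $M_k(u)$ be the union of all small regions that contain $u$ and have boundary of size at most $k$.

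**Lemma 12.** *The set $M_k(u)$ is empty or a small region with boundary of size at most $k4^k$.*

*Proof.* For finite $S$, let $C_S$ be the union of all connected sets $Q\ni u$ with $|N(Q)|\le k$ and $(Q\cup N(Q))\cap\beta(S)=\emptyset$. By Fact 5, it is the union of at most $4^k$ of them. So it is empty or a small region with boundary of size at most $k4^k$. The sets $C_S$ grow with $S$, and their union is $M_k(u)$.

A region is determined by its boundary and one of its vertices, and strict inclusion between regions described in this way is MSO-definable. By stability, there is no infinite chain of regions with boundaries of bounded size. Hence there is a largest $C_S$, and it equals $M_k(u)$. □

**Lemma 13.** *There is an $h\ge1$ such that every vertex outside $D$ lies in a largest small region, called its* piece, *whose boundary is a subset of $D$ of size at most $h$. The core $D$ is infinite and definable with vertex parameters.*

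*Proof.* Call $X$ a witness for $(u,u',w,w')$ if $u,u'$ lie in one component of $G-X$ and $w,w'$ lie in another. Take $k$ from Lemma 11.

Let $u,u'$ lie in a small region $C$. We show that $u'\in M_k(u)$. Choose $w\in\beta(N(C))$ and $w'\in\beta(N(C))\setminus M_k(w)$, which is possible by Lemma 12. Then $N(C)$ is a finite witness for $(u,u',w,w')$. So there are a witness $X$ and a set $S$ with $|S|<k$ and $X\cap\beta(S)=\emptyset$.

The set $\beta(S)$ lies in a single component of $G-X$. Therefore one of the two components containing our pairs is disjoint from $\beta(S)$ and from $S'=N(\beta(S))\subseteq S$. It lies in a component of $G-S'$ other than $\beta(S)$, which is a small region with boundary of size less than $k$. By the choice of $w'$, the pair in this region is not $w,w'$. Hence it is $u,u'$, and $u'\in M_k(u)$.

So $M_k(u)$ is the largest small region containing $u$, and we can take $h=k4^k$. Its boundary lies in $D$, because a small region containing a boundary vertex could be added to it.

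If $D$ were finite, the piece of any vertex of $\beta(D)$ would be a component of $G-D$. It would thus equal $\beta(D)$, which is not small. Finally, fix $h+1$ vertices of $D$. A vertex $u$ lies outside $D$ exactly when, for some $S$ with $|S|\le h$, it and one of these vertices lie in different components of $G-S$. □

A piece contains every small region that it meets. Pieces can still be complicated, so we next look for a place where they are not.

**Lemma 14.** *There are a direction $\beta$ and a region $C$ in which it lives such that no piece of $\beta$ inside $C$ contains a ray.*

*Proof.* Suppose not. Let $\beta_0$ be the direction of a ray and $C_0=\beta_0(\emptyset)$. Inductively, let $C_{i+1}\subseteq C_i$ be a piece of $\beta_i$ that contains a ray, and let $\beta_{i+1}$ be the direction of that ray. Then $\beta_i$ lives in $C_j$ exactly when $j\le i$. A region that is small for $\beta_j$ and meets $C_{j+1}$ is contained in $C_{j+1}$. This gives:

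$(*)$ For $i<j$, the direction $\beta_i$ lives in no region that is small for $\beta_j$ and meets $C_{j+1}$.

*Case 1: For Some Finite $S$, the Sets $L_i=\beta_i(S)$ Take Infinitely Many Values.* Choose $i<j<l<m$ such that $L_i,L_j,L_l,L_m$ are distinct and have the same boundary $T\subseteq S$. The regions $L_i,L_l,L_m$ are small for $\beta_j$. Since $\beta_l$ and $\beta_m$ live in $C_{j+1}$, both $L_l$ and $L_m$ meet $C_{j+1}$ and so lie inside it. Being connected, $C_{j+1}$ contains a vertex of $T$. Hence $C_{j+1}\cup L_i$ is a small region for $\beta_j$. As $\beta_i$ lives in it, this contradicts $(*)$.

*Case 2: For Every Finite $S$, the Sets $\beta_i(S)$ Take Finitely Many Values.* Fix a nonprincipal ultrafilter on the indices, and let $\beta(S)$ be the value of $\beta_i(S)$ for almost all $i$. This is a direction. It lives in a region exactly when almost all $\beta_i$ do, so it lives in every $C_j$.

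The region $\beta_i(N(C_{i+1}))$ is disjoint from $C_{i+1}$ and therefore small for $\beta$. Thus $\beta_i$ lives in a piece $L_i$ of $\beta$. No piece equals $L_i$ for almost all $i$, so we can restrict attention to infinitely many indices for which the $L_i$ are distinct. Only finitely many of these pieces can have the same boundary, since otherwise Case 1 would apply. By Lemma 13, the boundaries have bounded size, so they cannot form an increasing chain. Hence there are $i<j$ and a vertex $v\in N(L_i)\setminus N(L_j)$.

Let $L=\beta(N(L_j))$. As $v$ belongs to the core of $\beta$, it lies in $L$. The piece $L_i$ is adjacent to $v$ and avoids the core, which contains $N(L_j)$. Hence $L_i\subseteq L$, and $\beta_i$ lives in $L$. But $L$ is disjoint from $L_j$, so it is small for $\beta_j$. It also meets $C_{j+1}$, because $\beta$ lives in both. This again contradicts $(*)$. □

### 4.3 Short Connections in the Core

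Fix $\beta$ and $C$ as in Lemma 14, with core $D$ and constant $h$ as in Lemma 13. For a finite set $S$, let $\hat S$ consist of $S\cap D$ and the boundaries of all pieces that meet $S$. Then $\hat S\subseteq D$ and $|\hat S|\le h|S|$. A connected set that meets both $D$ and a piece must meet the boundary of that piece. Therefore:

**(A)** A connected set that meets $D$ and avoids $\hat S$ also avoids $S$.

Let $S_0=\widehat{N(C)}$ and $W=\beta(S_0)$. The set $W$ is definable with vertex parameters, and $D'=D\cap W=D\setminus S_0$ is infinite. By (A), the set $W$ avoids $N(C)$. As it meets $C$, we have $W\subseteq C$.

A ray in $W\setminus D$ would lie in a single piece. That piece avoids $S_0$, so it would lie in $W$, contrary to the choice of $C$. Hence there is a $\delta\ge1$ such that $W\setminus D$ contains no path with $\delta$ vertices. A subset of $W$ with at most $r$ vertices in $D$ then contains no path with $(r+1)\delta$ vertices. By Łoś's theorem, we obtain:

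**(B)** If $X\subseteq W$ is connected and $|X\cap D|\le r$, then $G[X]$ has diameter less than $(r+1)\delta$.

**Definition 15** (Tied Pairs)**.** A pair $(u,v)$ of vertices of $D'$ is *$(r,n)$-tied* if for every $T\subseteq D\setminus\{u,v\}$ with $|T|\le n$ there is a connected set $X\subseteq W\setminus T$ with $u,v\in X$ and $|X\cap D|\le r$. It is *$r$-tied* if it is $(r,n)$-tied for every $n$.

**Lemma 16.** *There is an infinite set $H\subseteq D'$ in which every pair of distinct vertices is $r$-tied for some $r$, which may depend on the pair.*

*Proof.* For finite $T$, let $W_T=\beta(S_0\cup T)$. This is a subset of $W\setminus T$ that contains $D'\setminus T$. We first show that $G[W_T]$ has finite diameter. Call $X$ a witness for $(u,v)$ if it is a connected subset of $W_T$ containing both vertices, and take $k$ from Lemma 11. If a path in $W_T$ joins $u$ and $v$, then they have a witness with fewer than $k$ vertices in $D$. By (B), their distance is less than $k\delta$. So no two vertices have distance exactly $k\delta$ in $G[W_T]$. Since $W_T$ is connected, Łoś's theorem shows that its diameter is less than $k\delta$.

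We now construct vertices $s_1,s_2,\dots$ and infinite sets $D'=A_0\supseteq A_1\supseteq\cdots$. At step $i$, let $T=\{s_1,\dots,s_{i-1}\}$ and take a breadth-first spanning tree of $G[W_T]$. It has finite height and contains infinitely many vertices of $A_{i-1}$. Let $s_i$ be a deepest vertex whose subtree contains infinitely many of them. Then the subtrees of infinitely many children of $s_i$ meet $A_{i-1}$. This gives an infinite set $A_i\subseteq A_{i-1}$ and a *fan*: paths of bounded length in $W$ from $s_i$ to all vertices of $A_i$, disjoint except for $s_i$.

A finite set $S\not\ni s_i$ misses some path of this fan. That path ends in $D\setminus S\subseteq\beta(S)$, so $s_i\in\beta(S)$. Thus $s_i\in D'$. For $i<j$, a finite set avoiding $s_i$ and $s_j$ meets only finitely many paths of their two fans. It therefore misses both paths to some vertex of $A_j$. The union of these two paths has size bounded in terms of $i$ and $j$. So $H=\{s_1,s_2,\dots\}$ is as required. □

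**Lemma 17.** *There is an $r_0$ such that every pair that is $r$-tied for some $r$ is $r_0$-tied.*

*Proof.* Every $u\in D$ has a neighbor in $\beta(S)$ for every finite $S$. Indeed, $\beta(S\cup\{u\})$ is a proper subset of the connected set $\beta(S\setminus\{u\})$, and its only possible boundary vertex in that set is $u$. By Theorem 9(2), the formula $\mathrm{Eq}$ therefore holds for any two finite subsets of $D$ of equal size. Consequently, for finite $Y\subseteq D$ and internal $X\subseteq D$, we have $X\sqsubseteq Y$ exactly when $|X|\le|Y|$.

In Definition 15, replace $|X\cap D|\le r$ by $X\cap D\sqsubseteq Y_1$, and $|T|\le n$ by $T\sqsubseteq Y_2$. This gives an MSO-formula $\Phi(u,v,Y_1,Y_2)$ with vertex parameters. For finite $Y_1,Y_2\subseteq D$, it says that $(u,v)$ is $(|Y_1|,|Y_2|)$-tied.

The *table* of a pair is the set of all $(r,n)$ for which it is $(r,n)$-tied. Call $Y$ a witness for two pairs if $Y\subseteq D$ and, for some $Y_1,Y_2\subseteq Y$, the formula $\Phi$ holds for exactly one of the pairs. Two pairs with different tables have a finite witness. By Lemma 11, they have a witness of rank less than a fixed $k$. As a subset of $D$, it has fewer than $k$ elements. So different tables already differ at some $(r,n)$ with $r,n<k$.

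Hence there are only finitely many tables. The least $r$ for which a pair is $r$-tied, if there is one, depends only on its table. Let $r_0$ be the largest value that occurs. □

*Proof of Theorem 1.* By Lemmas 16 and 17, any two distinct vertices of the infinite set $H$ are $r_0$-tied. Apply Fact 4(2) with $\ell=(r_0+1)\delta$, the corresponding $s$, and $m=hs+2$. We obtain a set $S$ with $|S|\le s$ and $m$ vertices of $H$ with pairwise distance greater than $\ell$ in $G-S$. Since $|\hat S|\le hs$, two of them, $u$ and $v$, lie outside $\hat S$.

As $(u,v)$ is $r_0$-tied, some connected set $X\subseteq W\setminus\hat S$ contains $u$ and $v$ and has at most $r_0$ vertices in $D$. By (A), it avoids $S$. By (B), it contains a path from $u$ to $v$ of length less than $\ell$. This is the desired contradiction. □

## 5 Characterizing Where Closure Conditions Can Be Dropped

We turn to Theorem 2. Its third statement implies the first by Theorem 1, and the first trivially implies the second. It remains to find a counterexample inside every hereditary class that is not nowhere dense. We use a known consequence of Ramsey's theorem (compare [9]) and include its short proof.

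**Lemma 18.** *A hereditary class that is not nowhere dense contains all graphs $K_n$, or all graphs $K_{n,n}$, or, for some $r\ge1$, the $r$-subdivisions of all $K_n$.*

*Proof.* If arbitrarily large bicliques occur as subgraphs, applying Ramsey's theorem to their two sides gives one of the first two outcomes. So let the members be $K_{t,t}$-free. Let $r\ge1$ be least such that the $r$-subdivisions of all $K_n$ occur as subgraphs.

Number the vertices of $K_n$. Describe each vertex of the subdivision by its index set, $\{i\}$ or $\{i,j\}$, and its position on the subdivided edge. By Ramsey's theorem, we may assume for arbitrarily large $n$ that adjacency in the host graph depends only on the positions and the relative order of the indices.

Suppose there is an additional edge, with ends indexed by $I$ and $J$. If neither set contains the other, we can vary an index in $I\setminus J$ and an index in $J\setminus I$ independently, which gives a $K_{t,t}$ for large $n$. Otherwise the edge is a chord of a subdivided edge that does not join its two ends. All subdivided edges then have this chord, which gives an $r'$-subdivision of $K_n$ with $1\le r'<r$. By the choice of $r$, this too is impossible for large $n$. So the subdivision is induced. □

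*Proof of Theorem 2.* Let $\mathcal H$ be hereditary and not nowhere dense, and let $(F_n)$ be the family given by Lemma 18. Fix $q$, and let $n\ge m=2q+4$. In each of the three families, every $q$-tuple of $F_n$ lies in an induced copy of $F_m$. Moreover, any two induced embeddings of $F_m$ into $F_n$ differ by an automorphism of $F_n$.

Thus, for each $q$-tuple $\bar c$ of $F_m$, the images of $\bar c$ under these embeddings form one orbit in $F_n$, and these orbits cover all $q$-tuples. Each of them is defined by an existential first-order formula $\varphi_{\bar c}$ that does not depend on $n$.

A GSO-formula $\Phi$ with $q$ free vertex variables has a constant truth value on each orbit. There are only countably many pairs $(\Phi,\bar c)$, as $q$ varies. By diagonalization, there is an infinite set $I$ of indices along which the truth value belonging to each pair is eventually constant. Let $\mathcal C=\{F_n : n\in I\}$.

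On all but finitely many members of $\mathcal C$, the formula $\Phi$ is equivalent to a fixed disjunction of formulas $\varphi_{\bar c}$. The exceptions can be treated separately, because FO describes a finite graph with a distinguished tuple up to isomorphism. So FO and GSO define the same queries on $\mathcal C$. Since $F_n$ contains a path with $n$ vertices, $\mathcal C$ has unbounded tree depth. □

The same argument works for full second-order logic in place of GSO.

## 6 Conclusion

For queries, bounded tree depth characterizes the equality of FO, MSO, and GSO on all nowhere dense classes, with no closure condition. Inside every other hereditary class, this characterization fails for some subclass.

The dense analogue is not settled here. Call a class *monadically stable* if it remains FO-stable under arbitrary colorings with a fixed number of colors. If FO and MSO define the same queries on such a class, must it have bounded shrub depth? Lemma 11 uses little about graphs beyond the counting theorem. However, both the counting theorem and the analysis of pieces would need versions for cut rank in place of vertex separators.

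A second question concerns the number of free variables. In our proof, the number of vertex parameters depends on the class. We do not know whether queries of one fixed arity separate FO from MSO on every nowhere dense class of unbounded tree depth.
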